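\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hr}{H^{s}_{rad}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[The fractional Berestycki--Lions problem]{A short mountain pass proof for the fractional Berestycki--Lions problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ambrosio's theorem that $(-\Delta)^{s}u=g(u)$ in $\R^{N}$, with $s\in(0,1)$, $N\geq2$ and $g$ an odd $\mathcal{C}^{1}$ function of Berestycki--Lions type, has a positive least energy solution at the mountain pass level and infinitely many radial solutions at the symmetric mountain pass levels. After a slight dilation, the top of an almost optimal minimax map lies in a fixed ball, so the ordinary deformation lemma applies to the energy itself. Boundedness of weak solutions and the Pohozaev identity are each proved with one test function. The zero mass case follows in a few lines.
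\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlocal scalar field equation
\begin{equation}\label{P}
(-\Delta)^{s}u=g(u)\quad\mbox{in }\R^{N},
\end{equation}
where $s\in(0,1)$ and $N\geq2$. We normalize the fractional Laplacian so that its bilinear form is
$$
\langle u,v\rangle=\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
$$
Solutions of \eqref{P} are profiles of standing waves of fractional Schr\"odinger equations; see \cite{DPV} for background on the operator.

For $s=1$, Berestycki and Lions \cite{BL1,BL2} found a ground state and infinitely many radial solutions under nearly optimal conditions on $g$. Jeanjean and Tanaka \cite{JT} identified the least energy with the mountain pass value, and Hirata, Ikoma and Tanaka \cite{HIT} obtained the solutions by unconstrained minimax arguments. For $s\in(0,1)$, Chang and Wang \cite{CW} constructed a ground state, and Ambrosio \cite{A} proved the multiplicity and minimax statements that we revisit here.

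Put $p=2^{*}_{s}=\frac{2N}{N-2s}$ and $G(t)=\int_{0}^{t}g$. Our hypotheses are that $g\in\mathcal{C}^{1}(\R)$ is odd and that
\begin{itemize}
\item[$(g1)$] $g'(0)=-m<0$;
\item[$(g2)$] $\limsup_{t\to+\infty}g(t)/t^{p-1}\leq0$;
\item[$(g3)$] $G(\xi_{0})>0$ for some $\xi_{0}>0$.
\end{itemize}
They are implied by those of \cite{A}, where $g\in\mathcal{C}^{1,\alpha}$. A \emph{solution} is a function $u\in H^{s}=H^{s}(\R^{N})$ such that $g(u)\varphi\in L^{1}$ and $\langle u,\varphi\rangle=\int g(u)\varphi$ for all $\varphi\in H^{s}$. Its energy is
$$
I(u)=\tfrac12[u]^{2}-V(u),\qquad\mbox{where }[u]^{2}=\langle u,u\rangle,\quad V(u)=\int_{\R^{N}}G(u)\,dx .
$$
A \emph{least energy solution} minimizes $I$ among all nonzero solutions, radial or not.

Let $\Hr$ be the subspace of radial functions and $D_{n}$ the closed unit ball of $\R^{n}$. The symmetric mountain pass values are
$$
b_{n}=\inf_{\gamma\in\Gamma_{n}}\max_{D_{n}}I\circ\gamma,\qquad
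\Gamma_{n}=\{\gamma\in\mathcal{C}(D_{n},\Hr):\ \gamma\mbox{ is odd},\ I\circ\gamma<0\mbox{ on }\partial D_{n}\}.
$$
The mountain pass value $b_{mp}$ is the infimum of $\max I\circ\gamma$ over all $\gamma\in\mathcal{C}([0,1],H^{s})$ with $\gamma(0)=0$ and $I(\gamma(1))<0$. Its analogue in $\Hr$ is $b_{1}$. These definitions call for the bound
\begin{equation}\label{growth}
|g(t)|\leq C(|t|+|t|^{p-1})\quad\mbox{for all }t\in\R,
\end{equation}
which makes $I$ of class $\mathcal{C}^{1}$ on $H^{s}$. If \eqref{growth} fails, the minimax values refer, as in \cite{A}, to a truncation of $g$ (Section \ref{sec:trunc}). The words ``solution'' and ``least energy'' in the next theorem refer to the original $g$ in every case.

\begin{thm}\label{main}
Let $s\in(0,1)$, $N\geq2$, and let $g\in\mathcal{C}^{1}(\R)$ be odd and satisfy $(g1)$--$(g3)$. Then:
\begin{itemize}
\item[(i)] \eqref{P} has a positive, radially nonincreasing least energy solution $u$, and $I(u)=b_{mp}=b_{1}$;
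\item[(ii)] for each $n\geq1$, \eqref{P} has a radial solution $u_{n}$ with $I(u_{n})=b_{n}$, and $b_{n}\to\infty$.
\end{itemize}
\end{thm}

In \cite{A,HIT} the maps $\gamma$ have prescribed values on $\partial D_{n}$. We prove (ii) for that definition as well, with arbitrary admissible boundary values.

The main obstacle is that Palais--Smale sequences of $I$ are not known to be bounded. In \cite{A,HIT} it is overcome with a functional on $\R\times\Hr$, and a second, comparison functional gives $b_{n}\to\infty$. Hirata and Tanaka \cite{HT} and Ikoma \cite{I} dispense with the comparison functional by proving a new deformation lemma for a scaling-adapted metric on the augmented space. Mederski \cite{M} develops a critical point theory on the Pohozaev set. Jeanjean and Lu \cite{JL} and Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} use the monotonicity trick of Struwe and Jeanjean \cite{S,J}: they solve almost every member of a family of problems and then pass to the limit by means of the Pohozaev identity.

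We work with the single functional $I$ and the standard deformation lemma. Boundedness comes from the identity
\begin{equation}\label{key}
I(u^{t})=t^{N}I(u)-\tfrac12(t^{2s}-1)[u^{t}]^{2},\qquad u^{t}(x)=u(x/t).
\end{equation}
A dilation by $1+\e$ raises the maximum of $I$ on a minimax map by at most $O(\e)$, while the last term lowers $I$ by about $\e[u^{t}]^{2}$. Hence only a bounded part of the dilated map stays near the top (Lemma \ref{dil}). This is the mechanism of \cite{S,J}, but the dilation supplies the comparison map explicitly, so there is no parameter, no exceptional set and no limit to take. The divergence of $b_{n}$ comes from the linking argument of the fountain theorem \cite[Chapter 3]{W}, and dilation paths are used in (i) as in \cite{JT}.

Part (i) also needs the Pohozaev identity for every solution. It was derived in \cite{CW} from regularity theory and the Caffarelli--Silvestre extension; for nonlocal integration by parts under regularity assumptions, see \cite{A2,CGT}. We prove it directly by testing with $u^{t}-u$. Perera and Sportelli \cite{PS} use this test function for equations with singular weights, where a weighted Hardy-type estimate controls the remainder. Here $(g1)$ and a compactness argument control it. No iteration, H\"older estimate, Harnack inequality, moving plane or continuity of the rearrangement is needed.

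The second theorem of \cite{A}, on the zero mass case, follows by the approximation used there. Let $\mathcal{D}^{s,2}=\{u\in L^{p}(\R^{N}):[u]<\infty\}$.

\begin{thm}\label{zero}
Let $s\in(0,1)$, $N\geq2$, and let $g\in\mathcal{C}^{1}(\R)$ be odd and satisfy $(g3)$ and
$$
\limsup_{t\to0^{+}}g(t)/t^{p-1}\leq0,\qquad\lim_{t\to+\infty}g(t)/t^{p-1}=0 .
$$
Then there is a positive, bounded, radially nonincreasing $u\in\mathcal{D}^{s,2}$ such that $\langle u,\varphi\rangle=\int g(u)\varphi$ for all $\varphi\in\mathcal{C}^{\infty}_{0}(\R^{N})$.
\end{thm}

Section 2 lists the results we quote and proves two facts about all solutions. Sections 3 and 4 prove parts (ii) and (i) of Theorem \ref{main}, and Section 5 proves Theorem \ref{zero}.

\section{Preliminaries and variational setting}

\subsection{Notation and standard tools}

We write $|u|_{r}$ for the $L^{r}$ norm, fix $q\in(2,p)$, and set
$$
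\|u\|^{2}=[u]^{2}+\tfrac m2|u|_{2}^{2},\qquad f(t)=g(t)+\tfrac m2t,\qquad F(t)=\int_{0}^{t}f .
$$
Then $\|\cdot\|$ is a Hilbert norm on $H^{s}$, and $I(u)=\frac12\|u\|^{2}-\int F(u)$. We quote the following four results.
\begin{itemize}
\item \emph{Embeddings} \cite{DPV,L}. We have $|u|_{p}\leq C[u]$ on $\mathcal{D}^{s,2}$. The embeddings $\mathcal{D}^{s,2}\subset L^{2}_{loc}$ and $\Hr\subset L^{q}$ are compact.
\item \emph{Rearrangement} \cite[Section 9]{AL}. For $u\in H^{s}$, the symmetric nonincreasing rearrangement $u^{*}$ of $|u|$ satisfies $[u^{*}]\leq[u]$.
\item \emph{Borsuk--Ulam theorem} \cite[Appendix D]{W}. If $\Omega\subset\R^{n}$ is a bounded open symmetric neighborhood of $0$, every odd continuous map $\partial\Omega\to\R^{n-1}$ has a zero.
\item \emph{Deformation lemma} \cite[Lemmas 2.3 and 3.1]{W}. Let $I$ be an even $\mathcal{C}^{1}$ functional on a Hilbert space, $b\in\R$ and $R,\e>0$. Suppose that $\|I'(u)\|\geq8\e$ whenever $\|u\|\leq R+2$ and $|I(u)-b|\leq2\e$. Then there is an odd continuous self-map $\eta$ of the space such that $I\circ\eta\leq I$, $\eta(u)=u$ if $I(u)<b-2\e$, and $I(\eta(u))\leq b-\e$ if $\|u\|\leq R$ and $I(u)\leq b+\e$.
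\end{itemize}

With $u^{0}=0$, the map $(t,u)\mapsto u^{t}$ is continuous from $[0,\infty)\times H^{s}$ to $H^{s}$. A change of variables gives $[u^{t}]^{2}=t^{N-2s}[u]^{2}$ and
\begin{equation}\label{scale}
I(u^{t})=\tfrac12t^{N-2s}[u]^{2}-t^{N}V(u),
\end{equation}
and \eqref{key} follows. If $V(u)>0$, then $I(u^{t})\to-\infty$ as $t\to\infty$, and
\begin{equation}\label{M}
M(u):=\max_{t\geq0}I(u^{t})=\frac sN[u]^{2}\Bigl(\frac{[u]^{2}}{pV(u)}\Bigr)^{\frac{N-2s}{2s}} .
\end{equation}
In particular, $M(u)=I(u)=\frac sN[u]^{2}$ if $u\neq0$ and $[u]^{2}=pV(u)$.

\subsection{Boundedness and the Pohozaev identity}

The first lemma holds for any odd continuous $g$. It rests on a kernel estimate of Savin and Valdinoci \cite[Lemma 6.1]{DPV}, applied to level sets as in a short proof of the fractional Sobolev inequality attributed to Brezis.

\begin{lem}\label{bdd}
There is $c_{0}=c_{0}(N,s)>0$ with the following property. If $A,K>0$ and $g(t)\leq c_{0}A^{2-p}t^{p-1}$ for $t\geq K$, then every solution with $[u]\leq A$ satisfies $|u|\leq K$.
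\end{lem}

\begin{proof}
Let $w=(u-K)^{+}\in H^{s}$. The product $(u(x)-u(y))(w(x)-w(y))$ is nonnegative. It is at least $\frac14u(x)w(x)$ if $u(x)>K$ and $u(y)\leq u(x)/2$, because then $w(y)\leq w(x)/2$.

Fix $x$ with $u(x)>K$. By the Chebyshev and Sobolev inequalities, $\{u>u(x)/2\}$ has measure at most $a=(CA/u(x))^{p}$. So at least half of the ball centered at $x$ of measure $2a$ lies outside this set. Since $2sp/N=p-2$,
$$
\int_{\{u\leq u(x)/2\}}\frac{dy}{|x-y|^{N+2s}}\geq c\,a^{-2s/N}=c'\Bigl(\frac{u(x)}{A}\Bigr)^{p-2}.
$$
With $c_{0}=c'/8$ we obtain
$$
2c_{0}A^{2-p}\int|u|^{p-1}w\leq\langle u,w\rangle=\int g(u)w\leq c_{0}A^{2-p}\int|u|^{p-1}w<\infty .
$$
Hence $w=0$. The same argument applies to $-u$.
\end{proof}

\begin{lem}\label{poh}
Let $g\in\mathcal{C}^{1}(\R)$ be odd and satisfy $(g1)$ and $(g2)$. Then every solution $u$ satisfies $[u]^{2}=pV(u)$.
\end{lem}

\begin{proof}
By $(g2)$ and Lemma \ref{bdd}, $|u|\leq K$ for some $K$. For $t$ near $1$ put $w_{t}=u^{t}-u$, so that $\|w_{t}\|\to0$ as $t\to1$. We claim that $\|w_{t}\|=O(|t-1|)$.

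The function $u^{t}$ solves $t^{2s}(-\Delta)^{s}u^{t}=g(u^{t})$. We subtract \eqref{P} and test with $w_{t}$. Since $f'(0)<0$, we have $f'(\tau)\leq C|\tau|^{p-2}$ on $[-K,K]$, and so
\begin{align}
\|w_{t}\|^{2}&=\int\bigl(f(u^{t})-f(u)\bigr)w_{t}-(t^{2s}-1)\langle u^{t},w_{t}\rangle\notag\\
&\leq C\int|u|^{p-2}w_{t}^{2}+C\|w_{t}\|^{p}+C|t-1|\,\|w_{t}\| .\label{wt}
\end{align}
Suppose that $\|w_{t}\|/|t-1|\to\infty$ along a sequence $t\to1$, and let $z_{t}=w_{t}/\|w_{t}\|$. For $\varphi\in\mathcal{C}^{\infty}_{0}(\R^{N})$,
$$
\int w_{t}\varphi=\int u(x)\bigl(t^{N}\varphi(tx)-\varphi(x)\bigr)\,dx=O(|t-1|).
$$
Thus $z_{t}\to0$ in distributions, hence weakly in $H^{s}$ and strongly in $L^{2}_{loc}$. By H\"older's inequality, for every $r>0$,
$$
\int|u|^{p-2}z_{t}^{2}\leq K^{p-2}\int_{|x|<r}z_{t}^{2}+C\Bigl(\int_{|x|>r}|u|^{p}\Bigr)^{1-2/p},
$$
so the left side tends to $0$. Dividing \eqref{wt} by $\|w_{t}\|^{2}$ gives $1\leq o(1)$. This contradiction proves the claim.

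Now $\langle u,w_{t}\rangle=\int g(u)w_{t}$, and $g'$ is bounded on $[-K,K]$. Therefore
$$
I(u^{t})-I(u)=\tfrac12[w_{t}]^{2}-\int\bigl(G(u+w_{t})-G(u)-g(u)w_{t}\bigr)=O(|t-1|^{2}).
$$
The derivative of \eqref{scale} thus vanishes at $t=1$, which is the assertion.
\end{proof}

\section{Infinitely many radial solutions to (\ref{P})}

\subsection{Test functions and the truncation of $g$}\label{sec:trunc}

We begin with a direct construction of maps like those in \cite[Theorem 10]{BL2}.

\begin{lem}\label{sphere}
For each $n\geq1$ there is an odd continuous map $\pi:\partial D_{n}\to\Hr$ such that $|\pi(\sigma)|\leq\xi_{0}$ and $V(\pi(\sigma))>0$ for all $\sigma$.
\end{lem}

\begin{proof}
Let $B$ be the unit ball of $\R^{N}$. For $\sigma\in\partial D_{n}$ let $h_{\sigma}(x)=\sum_{j=1}^{n}\sigma_{j}(1-|x|^{2})^{j}$ in $B$ and $h_{\sigma}=0$ elsewhere. Set
$$
\pi_{\lambda}(\sigma)=\max\{-\xi_{0},\min\{\lambda h_{\sigma},\xi_{0}\}\}.
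$$
For fixed $\lambda>0$ this map is odd, bounded in $H^{1}$ and continuous into $L^{2}$. By interpolation it is continuous into $\Hr$. Each $h_{\sigma}$ is nonzero a.e.\ in $B$. So if $\lambda_{k}\to\infty$ and $\sigma^{(k)}\to\sigma$, dominated convergence gives $V(\pi_{\lambda_{k}}(\sigma^{(k)}))\to G(\xi_{0})|B|>0$. As $\partial D_{n}$ is compact, $\pi=\pi_{\lambda}$ works for large $\lambda$.
\end{proof}

Fix $\omega\in\Hr$ with $|\omega|\leq\xi_{0}$ and $V(\omega)>0$. If \eqref{growth} holds, we leave $g$ unchanged. Otherwise, by $(g2)$, $g$ is negative at arbitrarily large points, and we truncate as follows.

Lemma \ref{poh} gives $I(v)=\frac sN[v]^{2}$ for every solution $v$. By Lemma \ref{bdd}, the solutions with $I(v)\leq M(\omega)$ therefore have a common bound $|v|\leq K$. Choose $t_{0}>\max\{K,\xi_{0}\}$ with $g(t_{0})<0$. Let $\tilde g$ be the odd function equal to $g(\min\{t,t_{0}\})$ for $t\geq0$. By Lemma \ref{bdd} again, all solutions for $\tilde g$ satisfy $|v|\leq t_{0}$. Consequently:
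\begin{itemize}
\item[(a)] every solution for $\tilde g$ is a solution for $g$ with the same energy, and satisfies $[v]^{2}=pV(v)$;
\item[(b)] every solution for $g$ with energy at most $M(\omega)$ is a solution for $\tilde g$.
\end{itemize}
The number $M(\omega)$ is the same for $g$ and $\tilde g$.

In the rest of Sections 3 and 4 we write $g$ for $\tilde g$. Thus $g$ is odd and continuous, it satisfies $(g1)$--$(g3)$ and \eqref{growth}, and Lemma \ref{poh} holds for its solutions. Since $f\leq0$ on a right neighborhood of $0$, condition $(g2)$ gives, for every $\delta>0$,
\begin{equation}\label{F}
\max\{f(t)t,\,F(t)\}\leq\delta|t|^{p}+C_{\delta}|t|^{q}\quad(t\in\R),
\qquad V(u)\leq\int F(u)\leq C[u]^{p}\quad(u\in H^{s}).
\end{equation}
In this section $I$ is restricted to $\Hr$. Its critical points are solutions, because by rotation invariance the $H^{s}$-gradient of $I$ at a radial function is radial.

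\subsection{Compactness and minimax values}

The next lemma is the usual compactness argument, as in \cite{HIT}.

\begin{lem}\label{ps}
Every bounded sequence $(v_{k})\subset\Hr$ with $I'(v_{k})\to0$ has a convergent subsequence.
\end{lem}

\begin{proof}
We may assume that $v_{k}\to v$ weakly, a.e.\ and in $L^{q}$. By \eqref{growth}, $f(v_{k})$ is the sum of a sequence bounded in $L^{2}$ and a sequence bounded in $L^{p/(p-1)}$, each converging a.e.\ and hence weakly. So $I'(v_{k})v\to0$ gives $\|v\|^{2}=\int f(v)v$. Now use $I'(v_{k})v_{k}\to0$ and Fatou's lemma for $\delta|v_{k}|^{p}+C_{\delta}|v_{k}|^{q}-f(v_{k})v_{k}\geq0$:
$$
\limsup_{k}\|v_{k}\|^{2}=\limsup_{k}\int f(v_{k})v_{k}\leq\|v\|^{2}+\delta\sup_{k}|v_{k}|_{p}^{p}.
$$
Letting $\delta\to0$ shows that the convergence is strong.
\end{proof}

\begin{lem}\label{levels}
We have $0<b_{n}<\infty$ for all $n$, and $b_{n}\to\infty$.
\end{lem}

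\begin{proof}
By \eqref{scale} and Lemma \ref{sphere}, the map $r\sigma\mapsto r\,\pi(\sigma)^{t}$, for $r\in[0,1]$ and $\sigma\in\partial D_{n}$, belongs to $\Gamma_{n}$ when $t$ is large. So $b_{n}<\infty$.

Let $(e_{j})$ be an orthonormal basis of $\Hr$ and $Z_{n}$ the orthogonal complement of $e_{1},\dots,e_{n-1}$. The compact embedding gives $\beta_{n}:=\sup\{|u|_{q}:u\in Z_{n},\ \|u\|=1\}\to0$. For $u\in Z_{n}$ with $\|u\|\leq R$, \eqref{F} yields $\int F(u)\leq(C\delta R^{p-2}+C_{\delta}\beta_{n}^{q}R^{q-2})\|u\|^{2}$. Hence
\begin{equation}\label{Z}
I(u)\geq\tfrac14\|u\|^{2}\quad\mbox{for all }u\in Z_{n}\mbox{ with }\|u\|\leq R
\end{equation}
holds for all $n$ if $R$ is small, and for any given $R$ if $n$ is large.

It remains to show that \eqref{Z} implies $b_{n}\geq R^{2}/4$. Given $\gamma\in\Gamma_{n}$, let $\Omega=\{\sigma:|\sigma|<1,\ \|\gamma(\sigma)\|<R\}$. The Borsuk--Ulam theorem, applied to the first $n-1$ coordinates of $\gamma$, gives $\sigma\in\partial\Omega$ with $\gamma(\sigma)\in Z_{n}$. By \eqref{Z}, $I(\gamma(\sigma))\geq0$, so $\sigma\notin\partial D_{n}$. Thus $\|\gamma(\sigma)\|=R$ and $I(\gamma(\sigma))\geq R^{2}/4$.
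\end{proof}

\subsection{Dilation of almost optimal maps}

Let $\Gamma$ be either $\Gamma_{n}$ or the set of maps in $\Gamma_{n}$ that agree on $\partial D_{n}$ with a given element of $\Gamma_{n}$. Put $b=\inf_{\gamma\in\Gamma}\max I\circ\gamma$, so that $b\geq b_{n}>0$.

\begin{lem}\label{dil}
There is $R>0$ such that, for every $\e\in(0,b/2)$, some $\gamma\in\Gamma$ satisfies
$$
\max I\circ\gamma\leq b+\e,\qquad\|\gamma(\sigma)\|\leq R\ \mbox{ whenever }I(\gamma(\sigma))\geq b-\e .
$$
\end{lem}

\begin{proof}
Define $t>1$ by $t^{N}b=b+\e/2$. Then $\frac12(t^{2s}-1)\geq c\e$, with $c>0$ independent of $\e$. Choose $\gamma_{0}\in\Gamma$ with $t^{N}\max I\circ\gamma_{0}\leq b+\e$. Take an even continuous function $\tau:D_{n}\to[1,t]$ equal to $1$ on $\partial D_{n}$ and to $t$ on the disjoint closed set $\{I\circ\gamma_{0}\geq0\}$. Then $\gamma(\sigma)=\gamma_{0}(\sigma)^{\tau(\sigma)}$ defines an element of $\Gamma$.

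Let $u=\gamma(\sigma)$. If $I(\gamma_{0}(\sigma))<0$, then $I(u)<0$ by \eqref{key}. Otherwise $\tau(\sigma)=t$, and \eqref{key} gives
$$
I(u)+c\e[u]^{2}\leq b+\e .
$$
So $I(u)\leq b+\e$ in both cases, and $I(u)\geq b-\e$ forces $[u]^{2}\leq2/c$. For such $u$, \eqref{F} gives $\frac12\|u\|^{2}=I(u)+\int F(u)\leq2b+C(2/c)^{p/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $b$ is not a critical value, and let $R$ be as in Lemma \ref{dil}. By Lemma \ref{ps}, the hypothesis of the deformation lemma holds for some small $\e\in(0,b/2)$. Take the corresponding $\eta$, and take $\gamma$ from Lemma \ref{dil}. Since $\eta$ is odd and fixes $\{I<0\}$, we have $\eta\circ\gamma\in\Gamma$. But $\max I\circ\eta\circ\gamma\leq b-\e$, a contradiction.

So $b$ is a critical value for both choices of $\Gamma$. Lemma \ref{levels} and (a) complete the proof.
\end{proof}

\section{The mountain pass value is the least energy}

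Let $v\in H^{s}$ with $V(v)>0$. Then $V(v^{*})=V(v)$ and $[v^{*}]\leq[v]$. The path $t\mapsto(v^{*})^{t}$ runs in $\Hr$ from $0$ into $\{I<0\}$. After reparametrization and odd extension it belongs to $\Gamma_{1}$. By \eqref{M},
\begin{equation}\label{chain}
b_{1}\leq M(v^{*})\leq M(v).
\end{equation}
With $P(v)=[v]^{2}-pV(v)$, it follows that
\begin{equation}\label{lower}
I(v)=M(v)\geq b_{1}\quad\mbox{whenever }v\neq0\mbox{ and }P(v)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
\emph{Step 1: $b_{1}$ is the least energy.} By part (ii), the value $b_{1}$ is attained by a solution $u_{1}$. By Lemma \ref{poh} and \eqref{lower}, no nonzero solution has smaller energy. If $g$ was truncated, this is also true for the original equation, by (a), (b) and the inequality $b_{1}\leq M(\omega)$ from \eqref{chain}.

\emph{Step 2: $b_{mp}=b_{1}$.} Clearly $b_{mp}\leq b_{1}$. By \eqref{F} there is $\rho>0$ such that $P(v)>0$ for $0<[v]\leq\rho$. On the other hand, $P\leq pI<0$ on $\{I<0\}$. So a path from $0$ into $\{I<0\}$, after its last visit to $\{[v]=\rho\}$, meets a nonzero $v$ with $P(v)=0$. Now \eqref{lower} gives $b_{mp}\geq b_{1}$.

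\emph{Step 3: a positive solution.} Let $u=u_{1}^{*}$. Since $M(u_{1})=I(u_{1})=b_{1}$, equality holds in \eqref{chain} for $v=u_{1}$. Therefore $[u]=[u_{1}]$, $I(u)=b_{1}$ and $P(u)=0$. Moreover, by \eqref{chain}, $u$ minimizes $M$ on the open subset $\{V>0\}$ of $H^{s}$. Differentiating the logarithm of \eqref{M}, we find
$$
\langle u,\varphi\rangle=\frac{[u]^{2}}{pV(u)}\int g(u)\varphi=\int g(u)\varphi\quad\mbox{for all }\varphi\in H^{s}.
$$
So $u$ is a least energy solution, nonnegative and radially nonincreasing. If it were not positive, it would vanish outside a ball. A nonzero $\varphi\in\mathcal{C}^{\infty}_{0}(\R^{N})$ with $\varphi\geq0$, supported outside that ball, would then give
\begin{equation}\label{pos}
0=\int g(u)\varphi=\langle u,\varphi\rangle=-2\iint_{\R^{2N}}\frac{u(x)\varphi(y)}{|x-y|^{N+2s}}\,dx\,dy<0 .
\end{equation}
Hence $u>0$.
\end{proof}

\section{Zero mass: proof of Theorem \ref{zero}}

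Following \cite{A}, let $g_{\e}(t)=g(t)-\e t$ for $0<\e\leq\e_{0}=G(\xi_{0})/\xi_{0}^{2}$. As $g'(0)\leq0$, the function $g_{\e}$ satisfies $(g1)$--$(g3)$ and \eqref{growth}. Let $u_{\e}$ be the solution given by Theorem \ref{main}(i). The energy functional for $g_{\e}$ is nondecreasing in $\e$, and so is its mountain pass value, which equals $\frac sN[u_{\e}]^{2}$. Thus $[u_{\e}]\leq[u_{\e_{0}}]$, and Lemma \ref{bdd} gives $0<u_{\e}\leq K$ with $K$ independent of $\e$.

Along a sequence $\e\to0$ we have $u_{\e}\to u$ weakly in $\mathcal{D}^{s,2}$ and a.e. The limit is nonnegative, bounded and radially nonincreasing. By dominated convergence it satisfies $\langle u,\varphi\rangle=\int g(u)\varphi$ for all $\varphi\in\mathcal{C}^{\infty}_{0}(\R^{N})$.

Since $[u_{\e}]$ is bounded, we can fix $\delta>0$ with $\delta|u_{\e}|_{p}^{p}\leq\frac12[u_{\e}]^{2}$ for all $\e$. Choose $\beta>0$ such that $g(t)t\leq\delta t^{p}$ on $[0,\beta]$. From $[u_{\e}]^{2}\leq\int g(u_{\e})u_{\e}$ and $u_{\e}\leq K$ we get
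$$
\tfrac12[u_{\e}]^{2}\leq C\,|\{u_{\e}>\beta\}|\leq C'[u_{\e}]^{p}.
$$
So $[u_{\e}]$, and with it the measure of the ball $\{u_{\e}>\beta\}$, is bounded away from $0$. Hence $u\geq\beta$ near the origin, and $u>0$ everywhere by the argument in \eqref{pos}.\qed

\end{document}
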